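# Sharp stability threshold for spectral-discrete solitons of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically where the spectral-discrete solitons of a dispersive Raman medium become stable. The single-peak soliton is orbitally stable at every power for which it exists. The two-peak soliton has an oscillatory instability that the Vakhitov–Kolokolov criterion misses. A soliton of high order $m$ passes through a cascade of exponentially narrow instability windows. The last one lies at the coherence $|q|\simeq pm^4/256$, where $p$ is the group velocity dispersion, and the soliton is spectrally stable at all higher coherences.

---

A comb of Raman side-bands can sustain the coherence that couples its lines and so propagate without changing shape [1]. Gorbach and Skryabin showed that normal group velocity dispersion (GVD) confines such combs in frequency, and called them spectral-discrete solitons (SDSs) [2]. A separate line of work concerns bosons on a ring with a cosine interaction, the quantum Hamiltonian mean-field (HMF) model [3,4]. The Raman equations are a saturable version of that model, and both raise the same question: beyond what coupling is a soliton of given order stable?

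In Ref. [2] the first five SDS families were computed numerically. The ground state was found to be stable, the others were found to stabilize at large coherence, and a Vakhitov–Kolokolov (VK) mechanism was suggested for the transition. For the HMF model, Plestid and O'Dell [4] expressed all stationary states through Mathieu functions and examined their stability at leading order in the strong-coupling limit. We know of no stability proof for the higher-order states, and of no estimate of how their threshold depends on the order. Below we obtain both, and show that the threshold is set by a four-wave resonance. We also prove nonlinear stability of the ground state and rule out the VK mechanism for the two-peak SDS.

We use the model of Ref. [2] with pure GVD and with $n$ running over all integers:

$$
i\partial_zE_n=pn^2E_n+q^*E_{n-1}+qE_{n+1},\qquad q=\frac{jS}{2\sqrt{\mu^2+|S|^2}},\qquad S=\sum_nE_nE_{n+1}^*. \tag{1}
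$$

Here $p>0$, while $\mu>0$ and $j=\pm1$ are the modulus and sign of the Raman detuning. The flow conserves $P=\sum|E_n|^2$ and $H=p\sum n^2|E_n|^2+j\sqrt{\mu^2+|S|^2}$, and it commutes with $E_n\to E_ne^{i(\psi_0+n\psi)}$. The nonlinearity is smooth and linearly bounded in the energy norm $[\sum(1+n^2)|E_n|^2]^{1/2}$, so solutions are global.

By an SDS we mean a solution $E_n=\sqrt P\,B_ne^{-ip\lambda z}$ with $\sum|B_n|^2=1$ and $q\ne0$. We choose $\psi$ so that $q=-ph$, where $h=|q|/p$ lies in $(0,1/2p)$. Then $\varphi=\sum B_ne^{in\theta}$ is a periodic eigenfunction of

$$
L=-\partial_\theta^2-2h\cos\theta .
$$

The eigenvalues $\lambda_0<\lambda_1<\dots$ of $L$ are simple. In Mathieu notation, $4\lambda_k$ is $a_k(4h)$ for even $k$ and $b_{k+1}(4h)$ for odd $k$ [5]. The eigenfunction $\varphi_k$ has parity $(-1)^k$, and we take it real and normalized with respect to $d\theta/2\pi$. We write $\langle f\rangle_{km}=(\varphi_k,f\varphi_m)$.

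For the SDS of order $m$, with $\varphi=\varphi_m$, self-consistency of $q$ gives

$$
j=-\operatorname{sgn}M,\qquad P=\frac{2\mu ph}{|M|\sqrt\sigma},\qquad M=\langle\cos\theta\rangle_{mm}=-\tfrac12\partial_h\lambda_m,\qquad \sigma=1-4p^2h^2 . \tag{2}
$$

This is the construction of Ref. [4] with saturation included. Solutions with $M>0$ form the family called $T(m+1)$ in Ref. [2].

To study stability, put $\sum E_ne^{in\theta}=\sqrt P e^{-ip\lambda_mz}(\varphi_m+v_1+iv_2)$ and linearize:

$$
\begin{aligned}
p^{-1}\partial_zv_1&=(L-\lambda_m)v_2,\\
p^{-1}\partial_zv_2&=-(L-\lambda_m)v_1+\frac{4h}{M}\big[\sigma(\varphi_m\cos\theta,v_1)\cos\theta+(\varphi_m\sin\theta,v_1)\sin\theta\big]\varphi_m .
\end{aligned} \tag{3}
$$

The spectrum of this system is discrete. We call the SDS spectrally stable if no mode grows exponentially.

Let $\Delta_k=\lambda_k-\lambda_m$. For $k\neq m$, let $X_k=\langle\cos\theta\rangle_{km}$ if $k-m$ is even and $X_k=\langle\sin\theta\rangle_{km}$ if it is odd. Denote sums over these two sectors by $\sum_c$ and $\sum_s$. Then

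$$
\sum\nolimits_c\Delta_kX_k^2=\langle\sin^2\theta\rangle_{mm},\qquad \sum\nolimits_c\frac{X_k^2}{\Delta_k}=\frac{\partial_hM}{4},\qquad \sum\nolimits_s\frac{X_k^2}{\Delta_k}=\frac M{4h}. \tag{4}
$$

The first relation is the Thomas–Reiche–Kuhn sum rule, and the second is second-order perturbation theory. The third follows from $(L-\lambda_m)\partial_\theta\varphi_m=-2h\varphi_m\sin\theta$.

A mode proportional to $e^{-ip\Omega z}$ can grow only if $w=\Omega^2\notin[0,\infty)$. On expanding $v_1$ in the $\varphi_k$, the two overlaps in Eq. (3) decouple by parity. Such a mode therefore exists exactly when

$$
1=\frac{4h\sigma}{M}\sum\nolimits_c\frac{\Delta_kX_k^2}{\Delta_k^2-w}\qquad\text{or}\qquad 1=\frac{4h}{M}\sum\nolimits_s\frac{\Delta_kX_k^2}{\Delta_k^2-w}. \tag{5}
$$

By Eq. (4), the SDS is unstable if and only if one of the functions

$$
F_c(w)=\sum\nolimits_c\frac{\Delta_kX_k^2}{\Delta_k^2-w}-\frac{M}{4h\sigma},\qquad F_s(w)=\sum\nolimits_s\frac{X_k^2/\Delta_k}{\Delta_k^2-w} \tag{6}
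$$

has a zero outside $[0,\infty)$. A similar splitting is familiar in the Vlasov HMF model [6]. Non-real zeros give oscillatory instabilities. Equations (2) and (4) give $F_c(0)=-(M/4)\,\partial_h\ln P$, while $F_c(-\infty)=-M/(4h\sigma)$. Hence $\partial_hP<0$ forces a negative zero, which is the VK instability.

We first treat the two lowest families at arbitrary coherence.

**(A)** *For $m=0$ and $m=1$, one has $M>0$ and $\partial_hP>0$ on all of $(0,1/2p)$. For $j=-1$ and each $P>\mu p$, the $m=0$ SDS is the unique minimizer of $H$ at that power, up to the two phases. It is orbitally stable in the energy norm. For $P>6\mu p$ the same holds for the $m=1$ SDS within the invariant class $E_{-n}=-E_n$.*

The key inequality is $h\partial_hM<M$. For $m=0$ it is of the kind that Lee–Yang theorems give for plane rotators [7], but a direct proof covers both cases.

Let $B_n>0$ be the normalized lowest solution of $(n^2-\lambda)B_n=h(B_{n-1}+B_{n+1})$. It is taken on $\mathbb Z$ for $m=0$, and on $n\ge1$ with $B_0=0$ for $m=1$. With $c_n=B_nB_{n+1}$ we have $M=\sum c_n>0$. The ratios $\rho_n=B_{n+1}/B_n$ obey

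$$
\rho_{n+1}-\rho_n=\frac{2n+1}{h}+\frac1{\rho_{n-1}}-\frac1{\rho_n}.
$$

If $\rho_n\ge\rho_{n-1}$ for some $n\ge0$, then all later ratios increase without bound, contradicting square summability. Using $B_{-n}=B_n$ when $m=0$, we conclude that $\rho_n$ is strictly decreasing everywhere.

Set $\chi_n=h\partial_h\ln B_n$ and $d_n=\chi_{n+1}-\chi_n$. Differentiating the eigenvalue equation gives

$$
c_{n-1}d_{n-1}-c_nd_n=c_n+c_{n-1}-2MB_n^2 . \tag{7}
$$

Summation over $n>N$ yields

$$
c_N(d_N-1)=2\sum_{n>N}B_n^2(\rho_n-M),\qquad c_N(d_N+1)=2\sum_{n>N}B_n^2(\rho_{n-1}^{-1}-M).
$$

Both $\rho_n$ and $\rho_{n-1}^{-1}$ have mean $M$ under the weights $B_n^2$. The first decreases and the second increases, so $|d_N|<1$. Now multiply Eq. (7) by $\chi_n$, sum, and use $\sum B_n^2\chi_n=0$. This gives $h\partial_hM=\sum c_nd_n^2<M$.

It follows from Eq. (2) that the soliton power $P_m(h)$ increases strictly to infinity. As $h\to0$, we have $M\sim2h$ for $m=0$ and $M\sim h/3$ for $m=1$. These give the thresholds $\mu p$ and $6\mu p$.

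The Cauchy–Schwarz inequality gives

$$
-\sqrt{\mu^2+|S|^2}=\min_{0\le h\le1/2p}\big(-2ph|S|-\mu\sqrt\sigma\big).
$$

Thus the minimum of $H$ at power $P$, taken in the odd class for $m=1$, equals $\min_h[pP\lambda_m(h)-\mu\sqrt\sigma]$. The bracket has derivative $2pM[P_m(h)-P]$, so the minimizing $h$ is unique. Simplicity of $\lambda_m$ then fixes the minimizer up to phases.

The energy space embeds compactly in $\ell^2$, so minimizing sequences approach this orbit in the energy norm. Conservation of $P$ and $H$ gives orbital stability by the argument of Cazenave and Lions [8]. This proves (A).

The two-peak SDS therefore has no VK turning point. Its function $F_c$ has only positive weights and $F_c(0)<0$, so $F_c$ never produces an instability. The instability comes from the other sector.

**(B)** *For all sufficiently small $h$, the $m=1$ SDS is oscillatory unstable. As $h\to0$, its growth rate in $z$ tends to $p\,[(\sqrt{54}-7/2)/2]^{1/2}\approx1.39\,p$.*

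The second sum in Eq. (5) is a matrix element of the resolvents $(L-\lambda_1\pm\Omega)^{-1}$. It therefore converges as $h\to0$, locally uniformly off $[0,\infty)$. In this limit $4h/M\to12$ and $\varphi_1\sin\theta\to(1-\cos2\theta)/\sqrt2$. Only two terms survive: $\Delta=-1$ with $X^2=1/2$, and $\Delta=3$ with $X^2=1/4$. The equation becomes

$$
1+\frac6{1-w}-\frac9{9-w}=0,\qquad\text{that is,}\qquad w^2-7w+54=0 .
$$

Its roots $(7\pm i\sqrt{167})/2$ persist for small $h$ by Hurwitz's theorem. This proves (B).

We now turn to arbitrary order. For $1\le l\le m$ and $l'=l+2,l+4,\dots$, define

$$
\delta_{ll'}(h)=\lambda_{m+l'}+\lambda_{m-l}-2\lambda_m . \tag{8}
$$

This is the phase mismatch for converting two soliton quanta into the modes $m-l$ and $m+l'$. It does not depend on $p$ or $\mu$. Our main result is the following.

**(C)** *There is an absolute constant $C_0$ such that the following holds for all $m\ge0$ and $p,\mu>0$ in the range $C_0(m+1)^3\le h<1/2p$.*

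*(i) One has $M>0$ and $\partial_hP>0$. The SDS of order $m$ is spectrally stable unless $0\le\delta_{ll'}<\exp(-h^{1/4})$ for some pair $l,l'$.*

*(ii) Each $\delta_{ll'}$ has at most one zero $h_0\ge C_0(m+1)^3$. If the interval $I(h_0)=\big(h_0,\;h_0+2\sqrt{h_0}\,e^{-h_0^{1/4}}\big)$ lies below $1/2p$, it contains an open interval of oscillatory instability.*

*(iii) For large $m$, the last such zero $h_m$ solves $\lambda_0+\lambda_{2m+2}=2\lambda_m$, and*

$$
\sqrt{h_m}=\frac{m(m+7)}{16}+O(1). \tag{9}
$$

*The SDS is spectrally stable for every $h$ beyond $I(h_m)$. If $h_m+1<1/2p$, it loses and regains stability at least $m-O(m^{3/4})$ times on the way there.*

The proof begins with a way of counting zeros. Each function in Eq. (6) has the form

$$
F(w)=\sum_k\frac{r_k}{\Delta_k^2-w}-\gamma .
$$

We call a pole positive or negative according to the sign of $r_k$, which is the sign of $k-m$. This is its Krein signature [9]. We claim that $F$ has no zero outside $[0,\infty)$ if three conditions hold:

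1. The poles are distinct and all $r_k\neq0$.
2. Each negative pole is followed, before the next pole, by a point $t$ with $F(t)<0$.
3. Either $\gamma>0$ and $F(0)<0$, or $\gamma=0$ and the lowest pole is positive.

To see this, truncate $F$ to its first $K$ poles, with $K$ so large that these inequalities persist. Just to the right of a negative pole $F\to+\infty$, so there is a zero between that pole and its point $t$. Just to the left of a positive pole, again $F\to+\infty$. That pole is preceded by a point where $F<0$: the origin, a point $t$, or a point just to the right of another positive pole. So it too has a zero of its own, the only exception being the lowest pole when $\gamma=0$.

We have found $K$ positive zeros when $\gamma>0$, and $K-1$ when $\gamma=0$. These exhaust the degree of the numerator. Hurwitz's theorem gives the claim as $K\to\infty$.

Checking the three conditions requires estimates that are uniform in $m$. They come from one hypervirial identity. Put $Y=1-\cos\theta$ and $e_k=\lambda_k+2h$. The product $\Pi=\varphi_k\varphi_m$ satisfies $\Pi''''=(U\Pi)''+(U\Pi')'-\Delta_k^2\Pi$, where $U=4hY-e_k-e_m$ and primes denote $\partial_\theta$. Hence, for smooth periodic $f$,

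$$
\big\langle\Delta_k^2f+f''''+2(e_k+e_m-4hY)f''-4hY'f'\big\rangle_{km}=0 . \tag{10}
$$

We apply it first to the eigenvalues, following the hypervirial and Hellmann–Feynman method [10]. The outcome is a form of the Bohr–Sommerfeld expansion [11], which we derive because we also need its $h$-derivative.

Let $\epsilon_k=(k+1)/\sqrt h\le1$, $\xi=e_k/h$, $\eta=1/h$ and $y_\nu=\langle Y^\nu\rangle_{kk}$. Trial functions supported in $|\theta|<\sqrt{\epsilon_k}$ give $0\le\xi\le4\epsilon_k$, and clearly $\eta\le\epsilon_k^2$. We have

$$
(Y^\nu)''=\nu(2\nu-1)Y^{\nu-1}-\nu^2Y^\nu .
$$

Testing the eigenvalue equation against $Y^\nu\varphi_k$ therefore gives $2y_{\nu+1}\le\xi y_\nu+\tfrac12\nu(2\nu-1)\eta\,y_{\nu-1}$. By induction,

$$
y_\nu=O(\epsilon_k^\nu). \tag{11}
$$

The diagonal case of Eq. (10) with $f=Y^\nu$ reads

$$
16\nu^2y_\nu=4\nu(2\nu+1)y_{\nu+1}+4\xi\big[\nu(2\nu-1)y_{\nu-1}-\nu^2y_\nu\big]+\eta\langle(Y^\nu)''''\rangle_{kk}.
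$$

The last average involves only $y_{\nu-2}$, $y_{\nu-1}$ and $y_\nu$. Give $\xi$, $\eta$ and $y_\nu$ the weights $1$, $2$ and $\nu$. Each use of this relation either raises the weight or keeps it and lowers the moment index. Repeated substitution thus gives

$$
y_1=\xi/4+Q(\xi,\eta)+O(\epsilon_k^7),
$$

where $Q$ is a fixed polynomial with weights between $2$ and $6$.

Since $\partial_he_k=2y_1$, we have $h\partial_h\xi=-\xi/2+2Q+O(\epsilon_k^7)$. So $h\partial_h+\frac12$ multiplies a monomial in $\xi,\eta$ of weight $\nu$ by $(1-\nu)/2$, up to higher weights. This factor is nonzero for $\nu\ge2$. We can therefore add terms of weights $2,\dots,6$ to $\xi$ to obtain a polynomial $A$ with $\partial_h(\sqrt hA)=O(\epsilon_k^7/\sqrt h)$.

Integrate to $h=\infty$, where $e_k/\sqrt h\to s=2k+1$. This gives $A=s/\sqrt h+O(\epsilon_k^7)$. On inversion, $\xi$ and $y_1$ become fixed polynomials in $s/\sqrt h$ and $\eta$, with the same error. Their coefficients must agree with the classical expansion at fixed $k$ [5, Eq. 28.8.1] and its termwise derivative. Thus, uniformly for $\epsilon_k\le1$,

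$$
\begin{aligned}
e_k&=s\sqrt h-\frac{s^2+1}{32}-\frac{s^3+3s}{1024\sqrt h}+\sum_{\nu=4}^6h^{1-\nu/2}\pi_\nu(s)+O(h\epsilon_k^7),\\
\partial_he_k&=\frac{s}{2\sqrt h}+O(\epsilon_k^3),
\end{aligned} \tag{12}
$$

where $\pi_\nu$ is a polynomial of degree at most $\nu$.

From now on $h\ge C_0(m+1)^3$ and $\epsilon=(m+1)/\sqrt h$. Then $\epsilon^3\sqrt h\le1/C_0$, $\epsilon\le C_0^{-1/2}$ and $h\epsilon^7\le\epsilon$. All implied constants are absolute, and $C_0$ is taken large compared with them. Equation (11) gives $M=1-O(\epsilon)>0$. For $k\le4m+8$, Eq. (12) gives

$$
\lambda_{k+1}-\lambda_k=2\sqrt h\,[1+O(\epsilon)],\qquad \lambda_{k+1}-2\lambda_k+\lambda_{k-1}=-\tfrac14+O(\epsilon). \tag{13}
$$

Write $\omega_{\pm l}=|\Delta_{m\pm l}|$, so that $\delta_{ll'}=\omega_{l'}-\omega_{-l}$. Summing second differences, we find for $1\le l\le m$

$$
\omega_{-l}-\omega_l=\tfrac14l^2[1+O(\epsilon)]>0,\qquad \delta_{l,l+2}=4\sqrt h\,[1+O(\epsilon)]-\tfrac14l^2[1+O(\epsilon)] . \tag{14}
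$$

Modes with $k\ge4m+8$ have $\Delta_k>\omega_{-m}+4\sqrt h$ and never resonate. For the others, Eq. (12) gives

$$
\partial_h\delta_{ll'}=\frac{l'-l+O(1/C_0)}{\sqrt h}\ge\frac1{\sqrt h}. \tag{15}
$$

Next we apply Eq. (10) to the couplings $X_k$. Let $x_n$ be $\langle\cos n\theta\rangle_{km}$ or $\langle\sin n\theta\rangle_{km}$, according to the sector of $k$. Then $x_0=0$, $x_1=X_k$ and $|x_n|\le1$. For $n\ge1$,

$$
\big[\Delta_k^2+n^4-2(e_k+e_m)n^2\big]x_n=2hn\big[(2n+1)(x_{n+1}-x_n)-(2n-1)(x_n-x_{n-1})\big]. \tag{16}
$$

This recurrence has three consequences.

First, $X_k\ne0$. Otherwise every $x_n$ would vanish, and so would the product $\varphi_k\varphi_m$ of two nonzero analytic functions.

Second, let $k\le4m+8$, so that $e_k+e_m\le4h$. For $n\le|\Delta_k|/(4\sqrt h)$, the bracket on the left is at least $\Delta_k^2/2\ge2hn(2n+1)$. Choosing the sign so that $x_1>0$, we get $x_{n+1}\ge2x_n$ by induction. Therefore

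$$
|X_k|\le2^{\,1-|\Delta_k|/(4\sqrt h)} . \tag{17}
$$

Third, the case $n=1$ can be written in the two sectors as

$$
\begin{aligned}
\big[\Delta_k^2+1-2(e_k+e_m)-16h\big]X_k&=12h\langle Y^2\rangle_{km}&&(k-m\text{ even}),\\
\big[\Delta_k^2+1-2(e_k+e_m)-4h\big]X_k&=-12h\langle Y\sin\theta\rangle_{km}&&(k-m\text{ odd}).
\end{aligned}
$$

For $|k-m|\ge3$ we have $\Delta_k^2\ge36h[1-O(\epsilon)]$ and $e_k+e_m\le|\Delta_k|+O(\epsilon h)$. Both brackets then exceed $\Delta_k^2/2$. Bessel's inequality and Eq. (11) give

$$
\sum_{|k-m|\ge3}\frac{\Delta_k^4}{h^2}X_k^2=O(\epsilon^3),\qquad X_{m\pm1}^2=O(\epsilon),\qquad X_{m\pm2}^2=O(\epsilon^2). \tag{18}
$$

We can now construct the points $t$. Fix a negative pole $\omega_{-l}^2$, and let $g$ be the distance from $\omega_{-l}$ to the next larger $|\Delta_k|$ in the same sector. Set

$$
t=\tau^2,\qquad \tau=\omega_{-l}+\tfrac12\min(g,\sqrt h).
$$

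We claim that

$$
g\ge e^{-h^{1/4}}\quad\Longrightarrow\quad F(t)<0 . \tag{19}
$$

Within a sector, the relevant frequencies $|\Delta_k|$ of equal signature are more than $3\sqrt h$ apart. If $g\ge\sqrt h$, every frequency of the sector is at least $\sqrt h/2$ from $\tau$. If $g<\sqrt h$, Eq. (14) shows that $g=\delta_{ll'}$ for some $l'\ge l+2$ and that $l\ge3h^{1/4}$. In that case only $\omega_{-l}$ and $\omega_{l'}$ lie closer than $\sqrt h/2$ to $\tau$.

Let $l_0=1$ for $F_s$ and $l_0=2$ for $F_c$, and put $w_\pm=\omega_{\pm l_0}^2$. In both cases $t-w_\pm\ge h$. We use the identity

$$
(t-w_+)\,[F(t)+\gamma]=-\sum_kr_k+\sum_kr_k\frac{\Delta_k^2-w_+}{\Delta_k^2-t}. \tag{20}
$$

The first sum is known exactly from Eq. (4), which captures the near cancellation between positive and negative poles. In the last sum the term $k=m+l_0$ vanishes, and the rest fall into three groups.

- The term $k=m-l_0$ has $w_--w_+=O(\sqrt h)$ by Eq. (14). By Eq. (18), it is $O(\epsilon/h)$ for $F_s$ and $O(\epsilon^2)$ for $F_c$.
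- A term with $|k-m|\ge3$ and $\big||\Delta_k|-\tau\big|\ge\sqrt h/2$ is at most $2|r_k\Delta_k|/\sqrt h$ in modulus. By Eq. (18), these terms total $O(\epsilon^3/\sqrt h)$ for $F_s$ and $O(\epsilon^3\sqrt h)$ for $F_c$.
- The two nearby terms, present only if $g<\sqrt h$, are each at most $2|r_k\Delta_k|/g$ in modulus. They have $5.7h^{3/4}\le|\Delta_k|\le h$, so Eq. (17) gives $X_k^2\le4e^{-1.9h^{1/4}}$. Their total is $O(h^2e^{-0.9h^{1/4}})=O(h^{-2})$.

Collecting these bounds, we obtain

$$
(t-w_+)F_s(t)=-\frac{M+O(\epsilon+1/C_0)}{4h},\qquad F_c(t)=-\frac{M}{4h\sigma}+\frac{O(\epsilon+1/C_0)}{h}.
$$

Both are negative, because $M=1-O(\epsilon)$ and $0<\sigma\le1$. This proves Eq. (19).

The estimate for $F_c$ also applies at $t=0$, where $|t-w_\pm|\ge h$ and no pole is nearby. The term $k=m-2$ is simply absent if $m<2$. Hence $F_c(0)<0$, that is, $\partial_hP>0$. The lowest pole of $F_s$ is $\omega_1^2$, which is positive.

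If no $\delta_{ll'}$ lies in $[0,e^{-h^{1/4}})$, the poles in each sector are distinct and Eq. (19) applies to every negative pole. All three counting conditions then hold, which proves (i).

For (ii), uniqueness of $h_0$ follows from Eq. (15). The same equation gives a point $h_1\in I(h_0)$ at which $\delta_{ll'}=e^{-h_1^{1/4}}$. For $h_0<h\le h_1$, the interval $J=(\omega_{-l}^2,\omega_{l'}^2)$ contains no pole of the corresponding $F$, and $F\to+\infty$ at both of its ends.

As $h\downarrow h_0$, the two end poles contribute at least $(|r_{m-l}|+r_{m+l'})/|J|$ throughout $J$. This diverges because $X_k\ne0$, while the rest of $F$ stays bounded. So $J$ contains no zero for $h$ near $h_0$. At $h=h_1$ it does contain a zero, by Eq. (19).

Zeros cannot cross the ends of $J$. If all zeros were real for every $h\in(h_0,h_1]$, Rouché's theorem would make their number in $J$, counted with multiplicity, locally constant. This is a contradiction. A non-real zero therefore occurs for some $h$, and it persists on an open interval. This proves (ii).

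For (iii), note that $\delta_{l+1,l+3}-\delta_{l,l+2}$ is a sum of $2l+3$ second differences, so it is at most $-1$ by Eq. (13). The smallest mismatch is therefore $\delta_{m,m+2}=\lambda_0+\lambda_{2m+2}-2\lambda_m$.

By Eq. (14), $\delta_{l,l+2}$ is negative at $h=C_0(m+1)^3$ whenever $l\ge5C_0^{1/4}(m+1)^{3/4}$, and it is positive for large $h$. This gives $m-O(m^{3/4})$ zeros. The last of them, $h_m$, has $\sqrt{h_m}$ of order $m^2$. There Eq. (12) gives

$$
0=4\sqrt{h_m}-\frac{(m+1)(m+3)}4-\frac{3m^3}{64\sqrt{h_m}}+O(1).
$$

Thus $\sqrt{h_m}=m^2/16+O(m)$. The third term is then $3m/4+O(1)$ in modulus, and Eq. (9) follows. Beyond $I(h_m)$ every mismatch exceeds $e^{-h^{1/4}}$, so the SDS is stable by (i).

Finally, $\partial_h\delta_{l,l+2}\le1$, so the zeros for consecutive $l$ are at least $1$ apart. The exceptional set in (i) consists of $O(m^2)$ intervals, with total length $O(e^{-cm^{3/4}})$ for some $c>0$. The windows supplied by (ii) are therefore separated by stable values of $h$. This completes the proof of (C).

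The proofs of (B) and (C) use only that $\sigma$ is continuous with values in $(0,1]$. Setting $\sigma=1$ and removing the upper bound on $h$ gives the same statements for the HMF solitons of Ref. [4]. The inequality $h\partial_hM<M$ also proves that the two lowest HMF families each have a single branch, as was seen numerically there.

We have not evaluated $C_0$, and (C) says nothing about $h<C_0(m+1)^3$. For $m\ge1$ and general perturbations, the stability obtained is spectral rather than nonlinear. Higher-order dispersion, and solitons whose coherence rotates with $z$ ($\alpha\ne0$ in Ref. [2]), are not covered. The windows in (C) are so narrow that a numerical continuation would normally step over them.

Summary: We reduced the stability of spectral-discrete solitons to the zeros of two explicit functions. The ground state is orbitally stable throughout its range of existence, and the two-peak soliton has an oscillatory instability although its power is monotonic. A soliton of high order $m$ repeatedly loses stability at four-wave resonances. It becomes permanently spectrally stable just above $|q|=p\,[m(m+7)/16+O(1)]^2$, provided this value is below the maximum coherence $1/2$.
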